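# Singular perturbations of analytic gradient flows at vanishing temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a slowly driven gradient flow in the limit in which the viscosity and a thermal noise vanish together. The energy is real analytic and the space may be infinite dimensional. No transversality, nondegeneracy or isolatedness is required of the critical points.

If the temperature does not vanish too fast, we prove that the solution follows, with probability tending to one, one of finitely many rate-independent evolutions. These consist of local minimizers, have finitely many jumps, and satisfy an exact energy balance. Below the Kramers scale the jumps run along chains of heteroclinic solutions.

## 1. Introduction

A standard way to single out solutions of the equilibrium equation $\nabla f(t,u(t))=0$, for a nonconvex time-dependent energy $f$, is to let $\varepsilon\to0$ in
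$$\varepsilon\dot u_\varepsilon=-\nabla f(t,u_\varepsilon).\tag{1.1}$$
One would like the limit to rest in a local minimizer as long as that minimizer persists, and then to fall along the gradient flow into another one.

Zanini [20] proved this in $\mathbb R^n$, assuming that stability is lost only at finitely many transversal folds and that each resulting heteroclinic ends at a nondegenerate minimizer. Agostiniani and Rossi [1] obtained convergent subsequences when the critical points are isolated. Agostiniani, Rossi and Savaré [2] treated nonsmooth energies in Hilbert spaces. Their compactness theorem requires the critical set to be totally disconnected at all but countably many times, which typically fails in the presence of a continuous symmetry.

In these more general results the limit consists of critical points that need not be stable. The reason is the delayed loss of stability (see [18]). For example, take $f(t,x)=x^4/4+(1-t)x^2/2$ and $u_\varepsilon(0)=e^{-c/\varepsilon}$, with $c>0$. The limit stays at the origin until time $1+\sqrt{1+2c}$, although the origin is a local maximum for $t>1$. Thus a single nondegenerate minimizer of a polynomial energy generates a continuum of limits, none of them locally minimizing.

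In this paper we show that the expected picture holds for analytic energies, with no condition on the critical set, once a vanishing thermal noise is included. We study
$$\varepsilon\,du_\varepsilon=-\nabla f(t,u_\varepsilon)\,dt+\sqrt{2\varepsilon\theta}\,dB,\tag{1.2}$$
where $B$ is a cylindrical Wiener process and the temperature $\theta=\theta_\varepsilon$ tends to zero. The setting includes all analytic energies on $\mathbb R^n$ with the coercivity of [20], and parabolic equations such as the one-dimensional Allen–Cahn equation.

The limit depends on $h=\lim\theta\log(1/\varepsilon)$, the height of the barriers that the noise can cross. Our main result, Theorem 3.6, says that there are finitely many times, determined by $f$ and $h$, between which the solution follows a continuous branch of bottoms of wells deeper than $h$. If a bottom is not a single point, the solution is distributed on it according to a definite measure, independently at different times. Only finitely many evolutions can occur.

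For $h=0$, which includes $\theta=\varepsilon^\alpha$ with $\alpha>0$ small, the transitions are chains of heteroclinic solutions. For analytic energies satisfying the assumptions of [20], the whole family then converges to the evolution constructed there. For large $h$ one obtains evolution by global minimizers. For intermediate $h$ the stability condition is of the kind postulated by Larsen [15] in fracture mechanics; here it is derived from the dynamics.

Slowly driven diffusions have been studied mainly under structural hypotheses. Berglund and Gentz [4] treated stable branches and specific bifurcations, and showed that noise reduces the delay at a pitchfork. Berglund and Nader [5] extended this approach to stochastic PDEs. For $h>0$, Freidlin [10] described the metastable state followed by a system with finitely many attractors in general position; see also [12] for two wells and [17] for one dimension.

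Our proof combines several known tools: the path method of Holley, Kusuoka and Stroock [13], the two-scale decomposition of [11], Wang's dimension-free Harnack inequality [19], and o-minimal geometry [8], [9]. They enter a localized energy estimate for the backward Kolmogorov equation, which needs no normal form at the degenerate points. Limits of degenerate Gibbs measures go back to Hwang [14]; for analytic potentials see also [16].

We claim nothing for $\theta=0$, where the example above shows that the conclusion is false. When several evolutions are possible we do not compute their probabilities; under our assumptions these need not converge (Remark 3.7).

Section 2 lists the assumptions. In Section 3 we construct the limit evolutions and state the theorem, which is proved in Section 4.

## 2. Setting of the problem

Let $X$ be a separable real Hilbert space, of finite or infinite dimension. Distances and topological notions refer to its norm $|\cdot|$ unless otherwise stated. Let $A$ be a self-adjoint operator with an orthonormal basis of eigenvectors $e_k$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. On $E=D(A^{1/2})$ we consider
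$$f(t,u)=\tfrac12|A^{1/2}u|^2+V(t,u),\qquad t\in[0,T],$$
and we set $f=+\infty$ outside $E$. A point $u$ is critical at time $t$ if $Au+\nabla V(t,u)=0$.

**Assumption 1.** *We have $\sum_k\lambda_k^{-\beta}<\infty$ for some $\beta\in{]0,1[}$, and $V\in C^1([0,T]\times X)$. There is $L>0$ such that $|V|,|V_t|,|\nabla V|\le L$ and $\nabla V$ is $L$-Lipschitz on $[0,T]\times X$.*

We fix $n\ge1$ such that $\lambda_k\ge2L$ for every $k>n$; in finite dimension one may take $n=\dim X$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_n)$, which we identify with $\mathbb R^n$. We also fix $h\ge0$.

**Definition 2.1.** A *well* at time $t$, with *level* $m$, is a connected component $W$ of $\{f(t,\cdot)\le m+h\}$ such that $\min_Wf(t,\cdot)=m$. Its *bottom* is $K=\{u\in W:f(t,u)=m\}$.

Thus a state lies in a bottom when no state of lower energy can be reached from it without climbing more than $h$. If $h=0$, then $K=W$.

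**Assumption 2.** *There is $\Lambda$ such that $f+h<\Lambda$ at all critical points and $V$ is real analytic in a neighborhood of $\{f\le\Lambda\}$ in $\mathbb R\times E$.*

Since the critical points are bounded in $E$, this holds for every $h$ if $V$ is analytic on $[0,T]\times E$.

**Assumption 3.** *As $\varepsilon\to0$, the temperature $\theta=\theta_\varepsilon>0$ satisfies*
$$\theta\log(1/\varepsilon)\to h,\qquad \varepsilon\,\theta^{-2n}e^{h/\theta}\to0 .$$

For $h=0$ this means $\varepsilon^{1/(2n)}\ll\theta\ll1/\log(1/\varepsilon)$. For $h>0$ the second condition ensures that a barrier of height exactly $h$ is crossed; see Remark 4.8.

We understand (1.2) in the mild sense, with a deterministic initial datum:
$$u_\varepsilon(t)=e^{-tA/\varepsilon}u_\varepsilon(0)-\frac1\varepsilon\int_0^te^{-(t-s)A/\varepsilon}\nabla V(s,u_\varepsilon(s))\,ds+Z_\varepsilon(t).\tag{2.1}$$
There is a unique continuous solution [7]. The stochastic convolution $Z_\varepsilon$ has the law of $\sqrt\theta\,(\zeta(t/\varepsilon)-e^{-tA/\varepsilon}\zeta(0))$, where $\zeta$ is a continuous stationary Gaussian process that does not depend on $\varepsilon$. In particular $Z_\varepsilon=O(\sqrt\theta)$ in probability on any interval of length $\varepsilon$. Fernique's theorem, applied on each such interval, gives
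$$\mathbb P\Big(\sup_{[0,T]}|Z_\varepsilon|>r\Big)\le C\varepsilon^{-1}e^{-cr^2/\theta}.\tag{2.2}$$

**Remark 2.2.** In the following cases the bounds of Assumption 1 are obtained by a truncation. It changes neither $\{f\le\Lambda\}$ nor, with probability tending to one, the solution. Hence our results apply to the original energy.

(i) Let $f$ be analytic on $[0,T]\times\mathbb R^n$, with $x\cdot\nabla f\ge c_0|x|^2-a_0$ and $c_0>0$. Replace $f$ by $(1-\sigma(|x|))f+\sigma(|x|)\kappa|x|^2$, where $\sigma$ increases smoothly from $0$ to $1$ on $[R,R+1]$. For large $R$, and then large $\kappa$, the radial derivative is positive on $|x|\ge R$, and Assumptions 1 and 2 hold. Itô's formula for $\exp(c_0|x|^2/4\theta)$ bounds the probability of reaching $|x|=R$ by $C\varepsilon^{-1}\exp((C-c_0R^2/4)/\theta)$, with $C$ independent of $R$. This tends to zero for large $R$.

(ii) Let $X=L^2(0,1)$, let $A$ be the Dirichlet Laplacian, and let $V=\int_0^1F(t,\xi,u(\xi))\,d\xi$, where $F$ is analytic and $uF_u\ge0$ for $|u|\ge R_0$. Let the initial data be uniformly bounded. Replace $F$ by $F(t,\xi,\sigma(u))$, where $\sigma$ is smooth, nondecreasing, the identity on $[-R,R]$, and constant near $\pm\infty$. The critical points satisfy $|u|\le R_0$, and the sublevels of $f$ are bounded in $L^\infty$ independently of $R$. Estimate (2.2) also holds in the supremum norm. The maximum principle for $u_\varepsilon-Z_\varepsilon$ therefore bounds $\|u_\varepsilon\|_\infty$ independently of $R$, with probability tending to one.

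**Remark 2.3.** We do not claim that the exponent $2n$ is optimal, but some power-type lower bound on $\theta$ is needed. Take $f=w^3/3+w^4/4$ with $w=x+t$, and $u_\varepsilon(0)=0$. Then
$$\varepsilon\,dw=(\varepsilon-w^2-w^3)\,dt+\sqrt{2\varepsilon\theta}\,dB.$$
If $\theta=o(\varepsilon^2)$, then $\sqrt{2\theta/\varepsilon}\,B=o(\sqrt\varepsilon)$ uniformly on $[0,T]$, in probability. The sign of the drift keeps $w-\sqrt{2\theta/\varepsilon}\,B$ in $[-\sqrt\varepsilon/2,2\sqrt\varepsilon]$. So $u_\varepsilon(t)\to-t$, which is an inflection point at every time.

## 3. Preliminary results

We first reduce the geometry of the energy to finite dimension.

**Lemma 3.1.** *The function $f(t,\cdot)$ has a unique minimizer $p(t,x)$ on $\{\Pi u=x\}$. The map $p$ is Lipschitz, and $g(t,x):=f(t,p(t,x))$ is of class $C^1$, with*
$$\nabla g=Ax+\Pi\nabla V(t,p),\qquad g_t=V_t(t,p).\tag{3.1}$$
*The function $g$ is analytic near the compact set $\{g\le\Lambda\}$. The projection $\Pi$ puts the critical points, the components of sublevel sets, and the wells of $f(t,\cdot)$ in bijection with those of $g(t,\cdot)$. Every bottom $K$ consists of critical points, and $K=p(t,\Pi K)$.*

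*Proof.* By the choice of $n$, the energy is $L$-uniformly convex on the fibers of $\Pi$. Its minimizer is $x+y$, where $y=-A^{-1}(I-\Pi)\nabla V(t,x+y)$. The right-hand side is a contraction in $y$ with constant $1/2$. Hence $p$ is Lipschitz, and (3.1) follows from minimality. The second differential of $f$ along the fibers is coercive on $E$, so the analytic Implicit Function Theorem gives the analyticity of $p$, with values in $E$, and of $g$.

The map $\Pi$ sends $\{f(t,\cdot)\le a\}$ onto $\{g(t,\cdot)\le a\}$, with convex fibers and the continuous section $p(t,\cdot)$. Together with (3.1), this gives the bijections. Finally, a noncritical point of $g(t,\cdot)$ is the origin of a segment along which $g$ strictly decreases, so it lies in no bottom. ∎

Let $\Gamma(t,x)$ be the component of $\{g(t,\cdot)\le g(t,x)+h\}$ containing $x$. If $x'$ minimizes $g(t,\cdot)$ on it, then $\Gamma(t,x')$ is a well of $g(t,\cdot)$. Therefore
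$$\Gamma(t,x)\text{ contains a well of }g(t,\cdot)\text{ of level at most }g(t,x).\tag{3.2}$$

**Proposition 3.2.** *For every $t$, the critical set has finitely many connected components, and $f(t,\cdot)$ is constant on each. The sets $\{g(t,\cdot)\le a\}$ with $a\le\Lambda$ also have finitely many components.*

*There are times $0=t_0<\dots<t_k=T$ and, on each ${]t_{i-1},t_i[}$, finitely many families of wells $t\mapsto W(t)$, called branches, such that:*

1. *every well at a time $t\in{]t_{i-1},t_i[}$ belongs to exactly one branch;*
2. *along a branch, $\Pi W(t)$ and the bottom $K(t)$ are continuous in the Hausdorff distance, and the level $m(t)$ is of class $C^1$;*
3. *$K(t)$ and $m(t)$ have limits at both ends of the interval.*

*Proof.* The restriction of $g$ to $\{g\le\Lambda\}$ is definable in the o-minimal structure $\mathbb R_{\rm an}$ [9]. We use the following facts from [8].

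- A definable set has finitely many components, each connected by piecewise $C^1$ arcs.
- A definable family of sets is definably trivial over each piece of a finite definable partition of its base (Hardt's theorem). In particular, the number of components of the fibers is bounded, and lying in the same component of a fiber is a definable relation.
- A bounded definable function of one variable is piecewise $C^1$ and has one-sided limits.
- A locally bounded definable function of $(t,x)$, continuous in $x$, is jointly continuous outside finitely many values of $t$.

The first fact gives the first paragraph of the statement. Bottoms are critical, so all wells lie in $\{f<\Lambda\}$. By Hardt's theorem, the set of pairs $(t,x)$ with $x$ in a bottom of $g(t,\cdot)$ is definable, and so is the family $\Gamma(t,x)$ over it.

Distinct wells are disjoint: if two meet, the lower is contained in the higher, which forces their levels to coincide. Each bottom is a union of critical components, so the number of wells is bounded. Order the wells of $g(t,\cdot)$ by the lexicographically smallest points of their bottoms. After a finite subdivision of $[0,T]$, this gives definable families $\Pi W(t)$, $\Pi K(t)$ and $m(t)$.

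It remains to apply the last two facts to $m(t)$, $\operatorname{dist}(x,\Pi W(t))$ and $\operatorname{dist}(x,\Pi K(t))$. For compact subsets of a fixed ball, pointwise convergence of the distance functions is equivalent to Hausdorff convergence. ∎

We call $t\in[0,T]$ *regular* if $t\notin\{t_0,\dots,t_k\}$.

Let $\Gamma$ be a component of $\{g(t_*,\cdot)\le a\}$, with $a<\Lambda$. A *cut-off* for $\Gamma$ is a function $\chi\in C_c^\infty(\mathbb R^n;[0,1])$, equal to $1$ near $\Gamma$, whose support meets no other component. We also write $\chi$ for $\chi\circ\Pi$. The compact set $\Sigma=\operatorname{supp}\chi\setminus\operatorname{int}\{\chi=1\}$ misses the sublevel set. Hence there are $\eta,r>0$ such that
$$g(t,\cdot)\ge a+4\eta\quad\text{on }\Sigma,\qquad\text{for }|t-t_*|\le r.\tag{3.3}$$

**Lemma 3.3.** *Let $t_*$ be regular, let $W$ be a branch, and put $m_*=m(t_*)$. There are a cut-off $\chi$ for $\Pi W(t_*)$ and $\eta,r>0$ such that (3.3) holds with $a=m_*+h$ and, for $|t-t_*|\le r$, we have $|m(t)-m_*|\le\eta$ and*
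$$\Pi W(t)\subset\Gamma(t,x)\subset\operatorname{int}\{\chi=1\}\qquad\text{if }x\in\operatorname{supp}\chi,\quad g(t,x)\le m_*+3\eta.\tag{3.4}$$
*The minimum of $g(t,\cdot)$ on $\operatorname{supp}\chi$ is attained exactly on $\Pi K(t)$. In particular, every $u\in K(t)$ is a local minimizer of $f(t,\cdot)$, and $m'(t)=f_t(t,u)$.*

*Proof.* Choose $\chi$ with support disjoint from the other wells of $g(t_*,\cdot)$. By continuity this persists for $t$ near $t_*$, as does the inclusion $\Pi W(t)\subset\operatorname{int}\{\chi=1\}$.

For $x$ as in (3.4), the connected set $\Gamma(t,x)$ misses $\Sigma$, so it lies in $\operatorname{int}\{\chi=1\}$. The well given by (3.2) must then be $\Pi W(t)$. This proves (3.4). It also shows that $g(t,x)\ge m(t)$, with equality only on $\Pi K(t)$.

Local minimality follows from $f(t,u)\ge g(t,\Pi u)$. For $x\in\Pi K(t)$, the function $s\mapsto g(s,x)-m(s)$ has a local minimum at $s=t$, which gives the formula for $m'$. ∎

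By a *heteroclinic solution* at time $t$ we mean a nonconstant bounded solution $v:\mathbb R\to X$ of
$$\dot v=-Av-\nabla V(t,v).\tag{3.5}$$
It is bounded in $D(A^{3/4})$, hence has relatively compact range in $E$. By LaSalle's principle it approaches one critical component as $s\to-\infty$, and one of strictly lower energy as $s\to+\infty$. A *chain* from a critical component $C$ to a critical component $C'$ consists of components $C=C_0,\dots,C_l=C'$, with $l\ge0$, and heteroclinic solutions from each $C_{j-1}$ to $C_j$. Its *trace* is the union of these components and of the ranges of these solutions.

**Definition 3.4.** Let $u_0$ be critical at time $0$. An *evolution* $t\mapsto K(t)$ is the choice of one branch on each ${]t_{i-1},t_i[}$. We set $K(0^-)=\{u_0\}$ and $m(0^-)=f(0,u_0)$. The evolution is *admissible* if, for $i=0,\dots,k-1$:

- **(J1)** $m(t_i^+)\le m(t_i^-)$, and $K(t_i^-)$ and $K(t_i^+)$ lie in the same component of $\{f(t_i,\cdot)\le m(t_i^-)+h\}$;
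- **(J2)** if $h=0$, there is a chain at time $t_i$ from the critical component containing $K(t_i^-)$ to the one containing $K(t_i^+)$.

Condition (J2) makes sense because for $h=0$ the sets $K(t_i^\pm)$ are connected sets of critical points. In this case we denote by $G(K)$ the graph of $K$, completed at each $t_i<T$ by the traces of all chains in (J2).

The set $\mathcal A$ of admissible evolutions is finite. By Lemma 3.3, each of them satisfies, for regular $t$ and every selection $u(s)\in K(s)$, the energy balance
$$f(t,u(t))+\sum_{t_i<t}\big(m(t_i^-)-m(t_i^+)\big)=f(0,u_0)+\int_0^tf_t(s,u(s))\,ds.\tag{3.6}$$
For $h=0$, each term of the sum is the total of $\int_{\mathbb R}|\dot v|^2$ over the heteroclinic solutions of a chain.

We next identify the distribution on a bottom. Let $\Pi_M$ be the projection onto the closed span $X_M$ of $e_1,\dots,e_M$. We consider any $M$ with $n\le M\le\dim X$ such that
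$$\lambda_k\ge\theta^{-2}\quad\text{for every }k>M.\tag{3.7}$$
Let $\gamma_\theta$ be the centered Gaussian measure with covariance $\theta A^{-1}$ on $(I-\Pi)X_M$, and define the Gibbs measure
$$\mu_t=\exp\Big(-\frac{\frac12|A^{1/2}x|^2+V(t,x+y)}\theta\Big)\,dx\,\gamma_\theta(dy).$$
For finite $M$ it equals $e^{-f(t,u)/\theta}du$ up to a factor independent of $t$. Let $\mu_t^x$ be its conditional probability given $\Pi u=x$. From now on, positive constants $c,C$ do not depend on $\varepsilon$, $\theta$ or $M$.

**Lemma 3.5.** *The image of $\mu_t$ under $\Pi$ is $D\,e^{-g(t,x)/\theta}dx$ with $c\le D\le C$, and*
$$\int|u-p(t,x)|^2\,d\mu_t^x\le C\theta.\tag{3.8}$$
*In the situation of Lemma 3.3, the probabilities $\pi_t=\chi^2\mu_t/\int\chi^2d\mu_t$ converge weakly, as $\theta\to0$, to a probability $\nu_{t,K(t)}$ carried by $K(t)$. The limit depends neither on $\chi$ nor on the choice of $M$. Changing $\chi$ changes $\pi_t$ by $o(1)$ in total variation.*

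*Proof.* Write $p=p(t,x)$. From $(I-\Pi)(Ap+\nabla V(t,p))=0$ and (3.7) we get $|p-\Pi_Mp|+|A^{1/2}(p-\Pi_Mp)|^2\le C\theta^2$. The substitution $u=\Pi_Mp+\sqrt\theta z$ then turns $\mu_t$ into $e^{-g/\theta}e^{-R+O(\theta)}\,dx\,\gamma_1(dz)$, where
$$R=\theta^{-1}\big(V(t,p+\sqrt\theta z)-V(t,p)-\sqrt\theta\,\langle\nabla V(t,p),z\rangle\big).$$
For $M=\infty$ this is the Cameron–Martin formula. We have $|R|\le L|z|^2/2$. Moreover $\int(1+|z|^2)e^{L|z|^2/2}d\gamma_1\le C$, since $\lambda_k\ge2L$ for $k>n$ and $\sum1/\lambda_k<\infty$. This gives the upper bound on $D$. Jensen's inequality gives the lower bound, and (3.8) follows.

Suppose that $\theta\to0$ and that $x$ converges to a point $x_0$ near $\Pi K(t)$. Then $R\to\frac12D^2V(t,p(t,x_0))[z,z]$ for $z\in E$. Since $|\nabla_zR|\le L|z|$, the convergence extends to all $z\in(I-\Pi)X$, and it persists when $z$ is replaced by $\Pi_Mz$. By dominated convergence, $D$ tends to a positive continuous function, uniformly near $\Pi K(t)$.

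By Lemma 3.3, $\pi_t$ gives vanishing mass to $\{\Pi u\notin U\}$ for every neighborhood $U$ of $\Pi K(t)$. This proves the assertion about $\chi$. In view of (3.8), it remains to show that the normalization of $e^{-g/\theta}dx$ on a small semialgebraic such $U$ converges weakly.

For a polynomial $\varphi$ positive on $U$, put $\omega_\varphi(s)=\int_{U\cap\{g(t,\cdot)\le m(t)+s\}}\varphi\,dx$. By [6], the volume of the fibers of a globally subanalytic family is a polynomial in globally subanalytic functions and their logarithms. Hence $\omega_\varphi$ is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [9], and the bounded ratio $\omega_\varphi/\omega_1$ has a limit as $s\downarrow0$. Now
$$\int_U\varphi\,e^{-(g-m(t))/\theta}dx=\theta^{-1}\int_0^\infty e^{-s/\theta}\omega_\varphi(s)\,ds,$$
and $\omega_1(s)\ge cs^n$ for small $s$. So the normalized integral of $\varphi$ has that same limit. The conclusion follows from the density of polynomials. ∎

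We can now state the main result.

**Theorem 3.6.** *Under Assumptions 1–3, let $u_0$ be a critical point of $f(0,\cdot)$, and let $u_\varepsilon$ solve (1.2) with $u_\varepsilon(0)\to u_0$. Then the finite set $\mathcal A$ is nonempty, and there are $\mathcal A$-valued random variables $K_\varepsilon$ such that*
$$\operatorname{dist}(u_\varepsilon(t),K_\varepsilon(t))\to0\quad\text{in probability, for every regular }t.\tag{3.9}$$
*More precisely, for every $K\in\mathcal A$, all regular times $s_1<\dots<s_l$, and all bounded Lipschitz functions $F_1,\dots,F_l$ on $X$,*
$$\mathbb E\Big[\mathbf 1_{\{K_\varepsilon=K\}}\prod_{j=1}^lF_j(u_\varepsilon(s_j))\Big]-\mathbb P(K_\varepsilon=K)\prod_{j=1}^l\int F_j\,d\nu_{s_j,K(s_j)}\to0.\tag{3.10}$$
*Finally, if $h=0$, then for every compact set $J$ of regular times and every $T'<T$,*
$$\sup_{t\in J}\operatorname{dist}(u_\varepsilon(t),K_\varepsilon(t))\to0,\qquad\sup_{t\le T'}\operatorname{dist}\big((t,u_\varepsilon(t)),G(K_\varepsilon)\big)\to0\tag{3.11}$$
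*in probability.*

**Remark 3.7.** No subsequence is extracted in the theorem. The only quantities left undetermined are the finitely many numbers $\mathbb P(K_\varepsilon=K)$. They need not converge, as one sees by starting at $\pm\theta^{1/4}$, with alternating signs, near the top of a fixed double well.

If $\mathcal A$ has one element, the whole family converges. This happens when $h$ exceeds all differences of critical values, since the only bottom is then the set of global minimizers.

It also happens for $h=0$ and an analytic energy under the hypotheses of [20]. No heteroclinic leaves a nondegenerate minimizer, so its branch must be followed. At a fold the branch ends, and the only nontrivial chain is the unique outgoing heteroclinic. Thus the limit is the evolution of [20].

In the example of the Introduction, with $h=0$, the continuum of delayed limits is replaced by the two evolutions $\pm\sqrt{(t-1)_+}$.

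## 4. Proof of the main result

For fixed $\varepsilon$, the Galerkin approximations of (2.1) in $X_M$ converge uniformly in time, almost surely, by Gronwall's lemma. We choose a finite $M=M(\varepsilon)$ satisfying (3.7), so large that the uniform error tends to zero in probability as $\varepsilon\to0$. Except in Lemma 4.7 and in the last step of the proof, $u_\varepsilon$ denotes this finite dimensional diffusion.

Its generator is $\varepsilon^{-1}\mathcal L_t$, where $\mathcal L_t=\theta\Delta-\nabla f(t,\cdot)\cdot\nabla$ on $X_M$ is symmetric with respect to $\mu_t$. We denote its transition operators by $P_{s,t}$ and set
$$\tau=\theta^{1-2n}e^{h/\theta},\qquad\text{so that}\qquad\varepsilon\tau=o(\theta).\tag{4.1}$$
All estimates below are meant for small $\varepsilon$. The first lemma shows that $\tau$ bounds the relevant relaxation times.

**Lemma 4.1.** *Let $\phi$ be bounded and Lipschitz on $X_M$.*

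*(a) Let $0\le q\le1$ be equal to $1$ within a fixed positive distance of all bottoms at time $t$. Then*
$$\int\phi^2d\mu_t\le C\tau\int(\theta|\nabla\phi|^2+q\phi^2)\,d\mu_t.$$

*(b) In the situation of Lemma 3.3, if $0\le\phi\le1$, then*
$$\min_{\kappa\in\mathbb R}\int\chi^2(\phi-\kappa)^2d\mu_t\le C\tau\theta\int\chi^2|\nabla\phi|^2d\mu_t+Ce^{-(m_*+3\eta)/\theta}.$$
*The constants are uniform in $t$.*

*Proof.* Put $\psi(x)=\int\phi\,d\mu_t^x$. By uniform convexity on the fibers, $\mu_t^x$ satisfies the Poincaré inequality with constant $\theta/L$. Moreover
$$\nabla\psi=\int\Pi\nabla\phi\,d\mu_t^x-\theta^{-1}\operatorname{Cov}_{\mu_t^x}(\phi,\Pi\nabla V).$$
Since $\nabla V$ is $L$-Lipschitz, we obtain
$$\int(\phi-\psi)^2d\mu_t^x\le\frac\theta L\int|\nabla\phi|^2d\mu_t^x,\qquad|\nabla\psi|^2\le2\int|\nabla\phi|^2d\mu_t^x.\tag{4.2}$$
By Lemma 3.5 it therefore suffices to estimate $\psi$ with respect to $d\rho=e^{-g(t,x)/\theta}dx$.

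Tile $\mathbb R^n$ by closed cubes of side $\theta$, and let $\psi_Q$ be the Lebesgue mean of $\psi$ on a cube $Q$. On bounded sets, the density of $\rho$ varies by a bounded factor over distances of order $\theta$. If $Q$ and $Q'$ touch, then $|\psi_Q-\psi_{Q'}|\le C\theta^{1-n}\int_{3Q}|\nabla\psi|$, where $3Q$ is the concentric cube of side $3\theta$.

Let $x\in Q$ belong to a fixed ball, and let $Q'$ be any cube meeting $\Gamma(t,x)$. Since $\Gamma(t,x)$ is connected, $Q$ and $Q'$ are joined by a string of distinct, successively touching cubes that meet it. Let $\Gamma^*$ be the $3\sqrt n\,\theta$-neighborhood of $\Gamma(t,x)$. It has bounded volume, and $g\le g(t,x)+h+C\theta$ on it. Summing along the string and using the Cauchy–Schwarz inequality, we find
$$|\psi_Q-\psi_{Q'}|^2\le C\theta^{2-2n}e^{(g(t,x)+h)/\theta}\int_{\Gamma^*}|\nabla\psi|^2d\rho.$$
Together with the Poincaré inequality on $Q$, this gives
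$$\int_Q(\psi-\psi_{Q'})^2d\rho\le C\theta^n\,\tau\theta\int_{\Gamma^*}|\nabla\psi|^2d\rho.\tag{4.3}$$

To prove (b), fix one cube $Q'$ meeting $\Pi K(t)$. Consider the $O(\theta^{-n})$ cubes $Q$ that contain a point $x$ as in (3.4). For each of them (4.3) applies, and $\Gamma^*\subset\{\chi=1\}$ by (3.3). We sum over these cubes. The rest of $\operatorname{supp}\chi$ has $\rho$-measure at most $Ce^{-(m_*+3\eta)/\theta}$, so (b) follows from (4.2).

To prove (a), integrate by parts:
$$\int(x\cdot\nabla g-n\theta)\psi^2d\rho=2\theta\int\psi\,x\cdot\nabla\psi\,d\rho.$$
Since $x\cdot\nabla g\ge\lambda_1|x|^2-L|x|$, Young's inequality gives, for a fixed large $R$,
$$\int\psi^2d\rho\le C\int_{|x|\le R}\psi^2d\rho+C\theta^2\int|\nabla\psi|^2d\rho.$$
For each cube $Q$ meeting this ball, pick $x\in Q$. By (3.2) there is a cube $Q'$ containing a bottom point $x'\in\Gamma(t,x)$ with $g(t,x')\le g(t,x)$. Then $\rho(Q)\psi_{Q'}^2\le C\int_{Q'}\psi^2d\rho$.

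By (3.8), over every point of $Q'$ the set $\{q=1\}$ has conditional probability at least $1/2$. Hence
$$\psi(x)^2\le4\int\big(q\phi^2+(\phi-\psi)^2\big)\,d\mu_t^x\qquad\text{for }x\in Q'.$$
We combine these bounds with (4.2) and (4.3), and sum over $Q$. Since $\theta^{-n}\le\tau$, we obtain (a). ∎

We shall apply these inequalities to solutions of the backward equation
$$\varepsilon w_t+\mathcal L_tw=qw,\tag{4.4}$$
with $q\ge0$ bounded and Lipschitz. The expectations and exit probabilities used below are classical solutions, by interior parabolic regularity.

**Lemma 4.2.** *Let $\chi$ be a cut-off supported in an open set $U$, or let $\chi\equiv1$, $U=\mathbb R^n$ and $\Sigma=\emptyset$. Let $w$ solve (4.4) where $\Pi u\in U$, with $|w|\le1$. Then, in the sense of distributions,*
$$\varepsilon\frac d{dt}\int\chi^2w^2d\mu_t\ge\int\chi^2\Big(\theta|\nabla w|^2+2qw^2-\frac{L\varepsilon}\theta w^2\Big)d\mu_t-C\mu_t(\Pi^{-1}\Sigma).\tag{4.5}$$
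*If $q=0$, then also*
$$\frac d{dt}\int\chi^2w\,d\mu_t=-\frac1\varepsilon\int w\,\mathcal L_t(\chi^2)\,d\mu_t-\frac1\theta\int\chi^2wV_t\,d\mu_t.\tag{4.6}$$

*Proof.* We have $\partial_t\mu_t=-\theta^{-1}V_t\,\mu_t$, and
$$-2\int\chi^2w\,\mathcal L_tw\,d\mu_t=2\theta\int\nabla(\chi^2w)\cdot\nabla w\,d\mu_t\ge\theta\int\big(\chi^2|\nabla w|^2-4|\nabla\chi|^2\big)d\mu_t.$$
This gives (4.5), while (4.6) follows from the symmetry of $\mathcal L_t$. To justify the computations, multiply $\chi$ by $\sigma(u/R)$, where $\sigma\in C_c^\infty(X_M;[0,1])$ equals $1$ near $0$, and let $R\to\infty$. The errors vanish because $w$ is bounded, $\mu_t$ is finite and $\nabla f$ grows linearly. ∎

The next lemma turns integral estimates into pointwise ones.

**Lemma 4.3.** *(a) For $x$ in a bounded set, $u\in X_M$, and bounded measurable $F$,*
$$|P_{s,s+\varepsilon}F(u)|^2\le C\theta^{-n}\exp\Big(\frac{g(s,x)+C|u-p(s,x)|^2}\theta\Big)\int F^2d\mu_{s+\varepsilon}.$$

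*(b) Let $K_*$ be a compact set of critical points at time $t_*<T$, all of energy $m_*$. Let $\chi$ be a cut-off equal to $1$ near $\Pi K_*$, and let $\eta>0$. If $r$ is small, the following holds uniformly for $|s-t_*|\le r$ and $\operatorname{dist}(u,K_*)\le r$. The process started from $u$ at time $s$ stays in $\{\chi=1\}$ during $[s,s+\varepsilon]$ with probability tending to one. Moreover $P_{s,s+\varepsilon}F(u)\to0$, uniformly over all $F$ with*
$$|F|\le1,\qquad\int\chi^2F^2d\mu_{s+\varepsilon}\le e^{-(m_*+\eta)/\theta}.$$

*Proof.* We use the Harnack inequality
$$|P_{s,s+\varepsilon}F(u)|^2\le e^{C|u-u'|^2/\theta}P_{s,s+\varepsilon}(F^2)(u')\tag{4.7}$$
of [19], and recall its proof by coupling [3]. In the fast time $t/\varepsilon$, drive the processes from $u$ and $u'$ with the same noise. Until they meet, give the second one an extra drift of size $(L+1)|u-u'|$, directed toward the first. Since $A\ge0$ and $\nabla V$ is $L$-Lipschitz, they meet within unit time. Girsanov's theorem and the Cauchy–Schwarz inequality give (4.7) with $C=(L+1)^2/2$.

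By (4.6) with $\chi\equiv1$, we have $\int P_{s,s+\varepsilon}(F^2)\,d\mu_s\le e^{L\varepsilon/\theta}\int F^2d\mu_{s+\varepsilon}$. By Lemma 3.5, a ball of radius $C\sqrt\theta$ around $p(s,x)$ has $\mu_s$-measure at least $c\theta^ne^{-g(s,x)/\theta}$. Integrating (4.7) in $u'$ over this ball proves (a).

For (b), let $u_*\in K_*$ be nearest to $u$. By Gronwall's lemma in (2.1), the process stays within $Cr$ of $u_*$ during $[s,s+\varepsilon]$, with probability tending to one. This is the first assertion, and it allows us to replace $F$ by $\chi F$. We then apply (a) with $x=\Pi u_*$, noting that $g(s,x)+C|u-p(s,x)|^2\le m_*+\eta/2$ for small $r$. ∎

We now prove that the process finds a bottom, reaches equilibrium there, and does not cross barriers higher than $h$.

**Lemma 4.4.** *Let $t_*$ be regular and $r>0$. For every small $\delta>0$, with probability tending to one, $u_\varepsilon$ comes within distance $r$ of a bottom of $f(t_*,\cdot)$ during $[t_*-2\delta,t_*-\delta]$.*

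*Proof.* Denote this interval by $[a,b]$. Let $0\le q\le1$ be Lipschitz, equal to $1$ within distance $r/2$ of the bottoms at time $t_*$, and equal to $0$ beyond distance $r$. By Proposition 3.2, Lemma 4.1(a) applies at every $t\in[a,b]$ if $\delta$ is small.

The function
$$w(t,u)=\mathbb E_{t,u}\exp\Big(-\frac1\varepsilon\int_t^bq(u_\varepsilon(s))\,ds\Big)$$
solves (4.4) and is Lipschitz in $u$. By (4.5) and (4.1), the quantity $I(t)=\int w^2d\mu_t$ satisfies $I'\ge cI/(\varepsilon\tau)$. Hence
$$I(a+\varepsilon)\le C\exp\Big(\frac L\theta-\frac{c\delta}{\varepsilon\tau}\Big).$$
By (4.1), this is $o(e^{-C'/\theta})$ for every $C'$. Since $w(a,\cdot)\le P_{a,a+\varepsilon}w(a+\varepsilon,\cdot)$, Lemma 4.3(a) with $x=0$ shows that $w(a,\cdot)\to0$ uniformly on bounded sets.

The probability of missing the neighborhood is at most $\mathbb E\,w(a,u_\varepsilon(a))$. This tends to zero, because $u_\varepsilon(a)$ is bounded in probability by (2.1). ∎

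**Lemma 4.5.** *In the situation of Lemma 3.3, with $r$ small enough, for every $\delta>0$ we have*
$$\|P_{s,b}(u,\cdot)-\pi_b\|_{TV}\to0$$
*uniformly for $t_*-r\le s\le b-\delta$, $b\le t_*+r$, and $\operatorname{dist}(u,K(t_*))\le r$.*

*Proof.* Let $0\le F\le1$ be Lipschitz and let $w(t,\cdot)=P_{t,b}F$. No estimate will depend on the Lipschitz constant of $F$, so it suffices to prove that $w(s,u)-\int F\,d\pi_b\to0$ uniformly. Put
$$N(t)=\int\chi^2d\mu_t,\qquad\kappa(t)=\int w\,d\pi_t,\qquad I(t)=\int\chi^2(w-\kappa(t))^2d\mu_t.$$
By Lemmas 3.3 and 3.5,
$$N(t)\ge c\theta^ne^{-(m_*+\eta)/\theta},\qquad\mu_t(\Pi^{-1}\Sigma)\le Ce^{-(m_*+h+4\eta)/\theta}.\tag{4.8}$$

Inequality (4.5) holds for $w-\kappa(t)$, because the additional term containing $\kappa'$ has zero integral. Combining it with Lemma 4.1(b), (4.1) and (4.8), we obtain
$$\varepsilon\tau\,I'\ge cI-Ce^{-(m_*+3\eta)/\theta}.$$
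We integrate backward from $b$, using $I(b)\le N(b)\le e^{L(b-t)/\theta}N(t)$. With a smaller $c$, this gives
$$I(t)\le N(t)\,e^{-c(b-t)/(\varepsilon\tau)}+Ce^{-(m_*+3\eta)/\theta}.\tag{4.9}$$
In particular $I(s+\varepsilon)\le e^{-(m_*+\eta)/\theta}$. Lemma 4.3(b), applied to $w(s+\varepsilon,\cdot)-\kappa(s+\varepsilon)$, yields $w(s,u)-\kappa(s+\varepsilon)\to0$.

It remains to compare $\kappa(s+\varepsilon)$ with $\kappa(b)=\int F\,d\pi_b$. By (4.6),
$$N\kappa'=-\frac1\varepsilon\int w\,\mathcal L_t(\chi^2)\,d\mu_t-\frac1\theta\int\chi^2(w-\kappa)V_t\,d\mu_t.$$
The function $\mathcal L_t(\chi^2)$ is uniformly bounded and supported in $\Pi^{-1}\Sigma$. Also $\varepsilon^{-1}\le e^{(h+\eta)/\theta}$ by Assumption 3. Hence (4.8) and (4.9) give
$$|\kappa'|\le e^{-\eta/\theta}+\frac L\theta\sqrt{I/N}\le Ce^{-\eta/(2\theta)}+\frac L\theta\,e^{-c(b-t)/(2\varepsilon\tau)}.$$
The integral of the right-hand side is at most $Ce^{-\eta/(2\theta)}+C\varepsilon\tau/\theta$, which tends to zero. ∎

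**Lemma 4.6.** *Let $K_*$, $m_*$ and $t_*$ be as in Lemma 4.3(b), where $t_*$ need not be regular. Suppose that $\Pi K_*$ lies in a component $\Gamma$ of $\{g(t_*,\cdot)\le m_*+h\}$, and let $U$ be an open neighborhood of $\Gamma$. For small $r$,*
$$\mathbb P_{s,u}\big(\Pi u_\varepsilon(t)\in U\text{ for all }t\in[s,t_*+r]\big)\to1$$
*uniformly for $s\in[t_*-r,t_*]\cap[0,T]$ and $\operatorname{dist}(u,K_*)\le r$.*

*Proof.* Take a cut-off for $\Gamma$ supported in $U$, and take $\eta,r$ as in (3.3), with $2Lr\le\eta$. Let $w(t,u)$ be the probability that $\Pi u_\varepsilon$ leaves $U$ during $[t,t_*+r]$, given $u_\varepsilon(t)=u$. Where $\Pi u\in U$, it solves (4.4) with $q=0$ and vanishes at the final time. By (4.5) and Gronwall's lemma,
$$\int\chi^2w^2d\mu_t\le C\varepsilon^{-1}e^{(2Lr-m_*-h-4\eta)/\theta}\le e^{-(m_*+\eta)/\theta}.$$
We conclude by Lemma 4.3(b) and the Markov property at time $s+\varepsilon$. ∎

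The last lemma is deterministic and concerns equation (2.1) in $X$.

**Lemma 4.7.** *Along a sequence $\varepsilon\to0$, let $u_\varepsilon$ be paths satisfying (2.1), with $u_\varepsilon(0)\to u_0$ and $\sup|Z_\varepsilon|\to0$. Let $a_\varepsilon\le b_\varepsilon$ both tend to $t_*$. Suppose that $u_\varepsilon(a_\varepsilon)$ and $u_\varepsilon(b_\varepsilon)$ approach critical components $C^-$ and $C^+$ of $f(t_*,\cdot)$. Then there is a chain from $C^-$ to $C^+$ such that, along a subsequence, the distance of $u_\varepsilon(t)$ from its trace tends to zero uniformly on $[a_\varepsilon,b_\varepsilon]$.*

*Proof.* Put $v_\varepsilon(s)=u_\varepsilon(\varepsilon s)$ on $[a_\varepsilon/\varepsilon,b_\varepsilon/\varepsilon]$, and extend it continuously by constants to $\mathbb R$. The integral term in (2.1) is bounded in $E$, so all values of $v_\varepsilon$ approach a fixed compact set. Its end values approach critical points. By Gronwall's lemma and a diagonal argument, every sequence of translates of $v_\varepsilon$ has a subsequence converging locally uniformly to a bounded solution of (3.5) at time $t_*$.

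Choose $d>0$ so that the closed $d$-neighborhoods of the critical components are disjoint. A bounded solution on $\mathbb R$ that stays in one of them is constant, since its energy has the same limit at $\pm\infty$. If, along a subsequence, $v_\varepsilon$ never reaches distance $d$ from $C^-$, then all limits of translates are constants in $C^-$. In this case $C^+=C^-$ and the conclusion holds with $l=0$.

Otherwise let $\sigma_\varepsilon$ be the first time at which distance $d$ is reached. Along a subsequence, $v_\varepsilon(\sigma_\varepsilon+\cdot)$ converges to a heteroclinic solution $v$ from $C^-$ to a component $C_1$ of lower energy. Translates centered at times $s_\varepsilon$ with $s_\varepsilon-\sigma_\varepsilon\to-\infty$ accumulate only at constants in $C^-$.

Choose $S_\varepsilon\to\infty$ so slowly that $v_\varepsilon(\sigma_\varepsilon+\cdot)-v\to0$ uniformly on $[0,S_\varepsilon]$. Then $v_\varepsilon$ approaches $C^-\cup v(\mathbb R)$ uniformly up to time $\sigma_\varepsilon+S_\varepsilon$. The functions $v_\varepsilon(\max\{s,\sigma_\varepsilon+S_\varepsilon\})$ have the same properties as $v_\varepsilon$, with $C_1$ in place of $C^-$, so we may repeat the argument. It stops after finitely many steps, because the energy decreases strictly and there are finitely many components. ∎

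*Proof of Theorem 3.6.* **Step 1: the process is near a bottom.** Let $t_*$ be regular. Apply Lemma 4.4, then the strong Markov property at the hitting time, and then Lemma 4.5 with $b=t_*$. Up to $o(1)$ in total variation, the law of $u_\varepsilon(t_*)$ is a mixture of the measures $\pi_{t_*}$ of the various branches. By Lemma 3.5, the distance of $u_\varepsilon(t_*)$ from the union of the bottoms tends to zero in probability.

**Step 2: it follows a branch.** Let $s<t$ belong to the same interval ${]t_{i-1},t_i[}$, and fix a branch. We claim that, for points $y_\varepsilon\in X_M$,
$$\operatorname{dist}(y_\varepsilon,K(s))\to0\quad\Longrightarrow\quad\|P_{s,t}(y_\varepsilon,\cdot)-\pi_t\|_{TV}\to0.\tag{4.10}$$
By Lemma 4.5 and the continuity of $K$, this holds for all pairs $s<t$ in a neighborhood of any regular time. If it holds for $(s,t)$ and for $(t,t')$, it holds for $(s,t')$, because $\pi_t$ concentrates at $K(t)$. The claim follows by compactness of $[s,t]$.

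**Step 3: the limit law.** On each ${]t_{i-1},t_i[}$, let $K_\varepsilon$ be the branch whose bottom is nearest to $u_\varepsilon$ at the midpoint, with ties broken in a fixed order. Choose $a_i<b_i$ in this interval so that the midpoint and all the $s_j$ of the interval lie in ${]a_i,b_i[}$.

By Step 1, with probability tending to one, $u_\varepsilon(a_i)$ is within $o(1)$ of the bottom of some branch. Condition on the past up to $a_i$. By (4.10) and the Markov property, the values of $u_\varepsilon$ at these $s_j$, at the midpoint and at $b_i$ are independent, with the laws $\pi_t$ of that branch, up to $o(1)$ in total variation. In particular that branch is the one chosen by $K_\varepsilon$, with probability tending to one.

The future after $b_i$ depends on the past only through $u_\varepsilon(b_i)$. Hence, with an error $o(1)$, each factor $F_j(u_\varepsilon(s_j))$ in (3.10) can be replaced by $\int F_j\,d\pi_{s_j}$. Lemma 3.5 now gives (3.10) for every evolution $K$, admissible or not, and (3.9) follows.

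**Step 4: condition (J1).** Let $K$ be an evolution with $\limsup\mathbb P(K_\varepsilon=K)>0$. Fix $i<k$, and write $K^\pm=K(t_i^\pm)$ and $m^\pm=m(t_i^\pm)$. Hausdorff limits of connected compact sets are connected. Applying this to $\Pi W(t)$, we see that each of $\Pi K^\pm$ lies in a single component $\Gamma^\pm$ of $\{g(t_i,\cdot)\le m^\pm+h\}$.

Suppose that $\Pi K^+$ misses $\Gamma^-$. Choose a neighborhood $U$ of $\Gamma^-$ whose closure misses $\Pi K^+$. Apply Lemma 4.6 with $K_*=K^-$, starting slightly before $t_i$, or at time $0$ if $i=0$. On $\{K_\varepsilon=K\}$, outside an event of vanishing probability, $\Pi u_\varepsilon$ is still in $U$ slightly after $t_i$. This contradicts (3.9). Hence $\Pi K^+$ meets $\Gamma^-$.

Suppose next that $m^+>m^-$. On a small connected neighborhood of $\Gamma^-$ we have $g(t,\cdot)<m(t)+h$ for $t$ slightly larger than $t_i$. This neighborhood meets $\Pi K(t)$, so it lies in $\Pi W(t)$. But it contains $\Pi K^-$, where $g(t,\cdot)<m(t)$, which is impossible. Thus $m^+\le m^-$, and therefore $\Gamma^+\subset\Gamma^-$. By Lemma 3.1 this is (J1).

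**Step 5: the case $h=0$.** We return to the solution of (2.1) in $X$. By (2.2), $\sup|Z_\varepsilon|\to0$ in probability. Let $(r_j)$ be a dense sequence of regular times. By (3.9), there are integers $j_\varepsilon\to\infty$ such that the event
$$\Omega_\varepsilon=\Big\{\sup|Z_\varepsilon|\le1/j_\varepsilon,\quad\operatorname{dist}(u_\varepsilon(r_j),K_\varepsilon(r_j))\le1/j_\varepsilon\ \text{ for all }j\le j_\varepsilon\Big\}$$
has probability tending to one.

Take any sequence $\varepsilon\to0$, any paths in $\Omega_\varepsilon$ with $K_\varepsilon$ equal to a fixed $K$, and any times $s_\varepsilon\to t_*<T$. Among $0,r_1,\dots,r_{j_\varepsilon}$ we can choose $a_\varepsilon\le s_\varepsilon\le b_\varepsilon$ tending to $t_*$, with $b_\varepsilon>t_*$ and either $a_\varepsilon<t_*$ or $a_\varepsilon=t_*=0$. Then $u_\varepsilon(a_\varepsilon)$ approaches $K(t_*^-)$ and $u_\varepsilon(b_\varepsilon)$ approaches $K(t_*^+)$, so Lemma 4.7 applies.

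If $t_*=t_i$, the lemma gives (J2). It also shows that $(s_\varepsilon,u_\varepsilon(s_\varepsilon))$ approaches $G(K)$ along a subsequence. If $t_*$ is regular, then $K(t_*)=W(t_*)$ is itself a critical component, and a chain from it to itself is trivial. So $u_\varepsilon(s_\varepsilon)$ approaches $K(t_*)$ along a subsequence. Since the sequences were arbitrary and there are finitely many evolutions, (3.11) follows.

Steps 4 and 5 show that $K_\varepsilon$ is admissible with probability tending to one. In particular $\mathcal A\ne\emptyset$. Redefining $K_\varepsilon$ on the remaining event completes the proof. ∎

**Remark 4.8.** If $V$ is analytic on $[0,T]\times E$, the second condition of Assumption 3 can be omitted for all but finitely many $h>0$.

Indeed, consider the pairs $(t,a-a')$, where $a$ and $a'$ are critical values at time $t$. They form a definable set with finite fibers, so its closure has dimension at most one. For all but finitely many $h$, this closure contains only finitely many points $(t,h)$, and we add their times to the $t_i$.

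Near any other time there is $h'\in{]0,h[}$ such that $[h',h]$ contains no difference of critical values. By the deformation lemma, the wells defined with $h'$ and with $h$ have the same bottoms. Lemma 4.1 then holds with $h'$ in place of $h$ in the definition of $\tau$. Now $\varepsilon\tau=o(\theta)$ follows from $\theta\log(1/\varepsilon)\to h$ alone, and the rest of the proof is unchanged.
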